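\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\G}{GV}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Oc}{\Omega^\circ}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Rigidity of Vortex Lines]{Topological Rigidity and Ergodicity of Vortex Lines with Definite Godbillon-Vey Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A vorticity field whose helicity density vanishes in some gauge carries a conserved Godbillon-Vey invariant, $\G$. We study fields for which the density of $\G$ has one sign and vanishes to minimal order on the boundary and on null lines. For these fields the topology of the vortex lines determines the rest of the transverse structure. Any homeomorphism taking the vortex lines of one such field to those of another is transversally smooth, preserves flux up to a constant factor, and preserves $\G$ up to orientation. No preservation of volume, flux or time is assumed. We also show that the vortex lines of every such field are ergodic. Examples in a fixed domain of $\mathbb{R}^3$ realise every non-zero value of $\G$.
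\end{abstract}

\maketitle

\section{Introduction}

The vorticity $\omega$ of an ideal fluid with velocity $U$ obeys
\begin{equation}
\partial_t\omega+\Lie_U\omega=0,
\end{equation}
so the vortex lines at any two times are related by a diffeomorphism of the domain $\Omega$. The basic conserved quantity is the helicity
\begin{equation}
\mathcal{H}=\int_\Omega U\cdot\omega\;dV,
\end{equation}
the average linking number of the lines~\cite{moffatt,arnold}. It is essentially the only regular integral invariant~\cite{enciso}. Arnold asked whether it survives conjugation by volume-preserving homeomorphisms, and Edtmair and Seyfaddini~\cite{es} have shown that it does for fields without zeros. Helicity is nevertheless not a property of the lines alone, since it weights them by their flux. Doubling $\omega$ moves no line and multiplies $\mathcal{H}$ by four.

Suppose that $\omega$ has a nowhere-zero potential 1-form $\theta$ with $\theta\wedge d\theta=0$. The vortex lines then lie in the leaves of the foliation $\F=\ker\theta$, and writing $d\theta=\theta\wedge\eta$ gives a further conserved quantity,
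\begin{equation}
\G=\int_\Omega\eta\wedge d\eta .
\end{equation}
Machon~\cite{machon} developed this Godbillon-Vey invariant as a higher-order helicity. He called it the `wring' of the vorticity and related its density to the unsteadiness of the flow. Its global meaning raises two questions. The first is whether $\G$ is topological in the strict sense. It is unchanged when $\omega$ is rescaled, so unlike helicity it could depend on the lines alone, yet its definition needs two derivatives of $\theta$. The second is what wring forces the vortex lines to do.

In this paper we answer both questions for fields with \emph{definite wring}. This means that $\eta\wedge d\eta$ has one sign, and vanishes only on $\partial\Omega$ and on circles of zeros of $\omega$, to the least possible order. The precise condition is \eqref{eq:def}.

\begin{theorem}\label{thm:rigid}
Let $\omega$ on $\Omega$ and $\omega'$ on $\Omega'$ have definite wring, with potentials $\theta$ and $\theta'$. Let $h:\Omega\to\Omega'$ be a homeomorphism mapping each orbit of $\omega$ onto an orbit of $\omega'$. Then, away from the boundary and the zeros, the maps induced by $h$ between small discs transverse to the orbits are $C^\infty$ diffeomorphisms. They satisfy
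\begin{equation}
h^*\theta'=\lambda\,\theta
\end{equation}
for a single constant $\lambda\neq0$. Moreover $\G(\omega')=\G(\omega)$ if $h$ preserves orientation, and $\G(\omega')=-\G(\omega)$ if it does not.
\end{theorem}

The unparametrised vortex lines therefore determine the foliation, the transverse smooth structure, the flux up to scale, and $\G$. Two such fields with different $\G$ cannot be deformed into one another without changing the topology of the lines, even by a motion that is compressible and merely continuous. The proof uses our second result.

\begin{theorem}\label{thm:erg}
The flow of a vorticity field with definite wring is ergodic with respect to volume.
\end{theorem}

In particular almost every vortex line is dense in $\Omega$, and $\omega$ has no non-constant first integral, even a measurable one. Definite wring is preserved by the Euler equations. In the absence of interior zeros it is an open condition on integrable potentials, and it holds for the fields underlying the examples of Thurston~\cite{thurston} and Machon. We use the sign condition throughout, on both fields in Theorem~\ref{thm:rigid}, and we do not settle either question under the sole hypothesis $\G\neq0$.

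For foliations, a sign condition on $\eta\wedge d\eta$ appears in Calegari's problem list as `monotone wobble'~\cite{calegari}. The topological invariance of $\G$ for foliations~\cite{ghys,raby} is a different question from ours, as $h$ is not assumed to respect $\F$. The closest precedent for Theorem~\ref{thm:rigid} is Marcus' rigidity theorem for horocycle foliations~\cite{marcus}, which followed Ratner's measurable one~\cite{ratner} and has been extended by Burniol Clotet~\cite{burniol} and Gogolev~\cite{gogolev}. Those results rest on an Anosov flow that permutes the lines. We have no such flow, because neighbouring vortex lines are torn apart at saddles. We recover the geometry from the tearing itself, in the spirit of the rigidity theorems for polygonal billiards and cone metrics~\cite{dels,els}, but without a homogeneous local model. The proof of Theorem~\ref{thm:erg} borrows from the recent proof that irrational triangular billiards are ergodic~\cite{openai} the idea of smoothing an invariant function across trajectories, discarding those that pass near a singularity, and estimating the transverse derivative. The angular Fourier series available for billiards is replaced here by a positive commutator estimate.

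\section{Vorticity Fields with Definite Wring}

Let $\Omega$ be a compact connected oriented 3-manifold with volume form $\mu$ and an auxiliary metric. The fields and forms defining the vorticity are smooth. We assume that $\omega$ is tangent to $\partial\Omega$ and that
\begin{equation}
\iota_\omega\mu=d\theta,\qquad\theta\wedge d\theta=0,\qquad\theta\neq0\text{ everywhere}.
\end{equation}
Let $L$ be a link of zeros of $\omega$ in the interior, possibly empty, such that $\Sigma=\partial\Omega\cup L$ is non-empty. Let $T$ be a vector field tangent to $\Sigma$ with $\theta(T)=1$, and put
\begin{equation}
\eta=\Lie_T\theta=\iota_Td\theta,\qquad\zeta=\Lie_T\eta,\qquad\xi=\Lie_T\zeta,\qquad\eta\wedge d\eta=g\mu .
\end{equation}
The density $g$ necessarily vanishes on $\partial\Omega$, and to second order on $L$ (see Appendix I). We say that $\omega$ has \emph{definite wring} if $\theta$, $L$ and $T$ can be chosen so that
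\begin{equation}
|g|\geq c\,\operatorname{dist}(\cdot,\partial\Omega)\operatorname{dist}(\cdot,L)^2
\label{eq:def}
\end{equation}
for some $c>0$, where the distance to the empty set is read as $1$. If the fluid velocity satisfies $\theta(U)\neq0$, the choice $T=U/\theta(U)$ gives $g=-(\omega\times U)\cdot\partial_t\omega/\theta(U)^2$. This is the local obstruction to steady flow found in~\cite{machon}.

We assume \eqref{eq:def} from now on and write $\Oc=\Omega\setminus\Sigma$, which is connected. The flow of a vector field $X$ is written $X_t$, and $c,C$ denote positive constants.

The forms $\eta,\zeta,\xi$ annihilate $T$. Contracting $\theta\wedge d\theta=0$ with $T$ and applying $\Lie_T$ twice gives
\begin{equation}
d\theta=\theta\wedge\eta,\qquad d\eta=\theta\wedge\zeta,\qquad d\zeta=\eta\wedge\zeta+\theta\wedge\xi .
\label{eq:str}
\end{equation}
Hence $\eta\wedge d\eta=-\theta\wedge\eta\wedge\zeta$, and $(\theta,\eta,\zeta)$ is a coframe on $\Oc$. Let $(T,Y,H)$ be the dual frame and let $m=|\theta\wedge\eta\wedge\zeta|$, a measure of total mass $|\G|$. The fields $Y$ and $H$ span $\F$. They preserve $m$, since their contractions with $\theta\wedge\eta\wedge\zeta$ are $-d\eta$ and $d\theta$. We also have
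\begin{equation}
H=-\omega/g,\qquad[Y,H]=-H,\qquad H_t^*\theta=\theta,\qquad H_t^*\eta=\eta-t\theta .
\label{eq:frame}
\end{equation}
The orbits of $H$ are thus the vortex lines in $\Oc$. Replacing $(\theta,T)$ by $(-\theta,-T)$ reverses $H$ and leaves $\eta$, $Y$ and $\G$ unchanged.

The following facts about the behaviour near $\Sigma$ are proved in Appendix I.

\begin{lemma}\label{lem:sing}
\begin{enumerate}
\item[(a)] $\xi=\alpha\eta+\beta\zeta$, where $\alpha$, $\beta$ and each of their iterated $T$-derivatives are bounded on $\Oc$.
\item[(b)] There is a smooth $r\geq0$, vanishing exactly on $\Sigma$, with $|Yr|,|Hr|\leq1$ and $m\{r<s\}\leq Cs^2$.
\item[(c)] The forms $\eta$ and $\zeta$ vanish on vectors tangent to $\Sigma$. The zeros of $\omega$ form finitely many \emph{null circles} in $\Sigma$, transverse to $\F$. An orbit of $H$ leaves $\Oc$ in finite time exactly when it converges to a zero. Near $\Sigma$ these \emph{separatrices} fill finitely many surfaces, transverse to $Y$ and smooth up to the null circles. Every component of $\Sigma$ has incoming separatrices.
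\item[(d)] An arc of vortex line in $\Oc$ traversed in $H$-time $t$ has length at most $C(1+t)$. An arc of diameter less than $c$ is traversed in $H$-time at most $C$.
\item[(e)] If a path in a leaf tends to $\Sigma$ at both ends and $\int(|\eta|+|\zeta|)<c$ along it, then $\int\eta=0$ along it.
\end{enumerate}
\end{lemma}

The flow of $T$ is complete on $\Oc$. Those of $Y$ and $H$ are complete almost everywhere. Indeed, an orbit leaving $\Oc$ within time $t$ has $r<2s$ at one of the times $js\leq t$, so such orbits start in a set of measure $O((t/s+1)s^2)$ for every $s>0$.

By Lemma~\ref{lem:sing}(a), uniformly on $\Oc$ and for $|a|\leq1$,
\begin{equation}
\begin{aligned}
T_a^*\theta&=\theta+(a+O(a^3))\,\eta+(a^2/2+O(a^3))\,\zeta,\\
T_a^*\eta&=(1+O(a^2))\,\eta+(a+O(a^2))\,\zeta,\\
T_a^*\zeta&=O(a)\,\eta+(1+O(a))\,\zeta .
\end{aligned}
\label{eq:exp}
\end{equation}
The coefficients solve a linear ordinary differential equation along the orbits of $T$, and all their derivatives in $a$ and along $T$ are bounded.

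The curve $t\mapsto T_{a_t}Y_tx$ lies in a leaf when $\dot a_t=-(T_{a_t}^*\theta)(Y)$. The right-hand side is $-a_t+O(a_t^3)$, with derivative $-1+O(a_t^2)$ in $a_t$. Hence there is $\bar a>0$ such that the solution starting at $a$, with $|a|\leq\bar a$, satisfies
\begin{equation}
|a_t|\leq2e^{-t}|a|,\qquad\partial a_t/\partial a\geq e^{-t}/2\qquad(t\geq0).
\label{eq:contract}
\end{equation}

\section{$\G$ and Ergodicity}

Here we prove Theorem~\ref{thm:erg}. Let $f$ be the indicator function of a measurable union of vortex lines. We show that $f$ is constant first along the leaves, and then across them. Norms and inner products are those of $L^2(m)$.

\subsection{Estimate for the Transverse Derivative}

We have $\Lie_Tm=\beta m$, so $D=T+\beta/2$ generates a unitary group. Put $\|G\|_\delta=\|(1+\delta D)^{-1}G\|$. The following estimate is proved in Appendix II.

\begin{lemma}\label{lem:comm}
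If $w$ has compact support in $\Oc$ and $w,Yw,Hw\in L^2$, then for all sufficiently small $\delta>0$
\begin{equation}
\|Yw\|_\delta^2\leq C\|w\|^2+C\delta^{-1}\|Hw\|\big(\|Yw\|+\|Hw\|+\|w\|\big).
\label{eq:comm}
\end{equation}
Neither $C$ nor the range of $\delta$ depends on $w$, and $C$ does not depend on $\delta$.
\end{lemma}

To use it we need approximations of $f$ for which the last term disappears.

\begin{lemma}\label{lem:approx}
There are functions $w_n$ as in Lemma~\ref{lem:comm} with $w_n\to f$ in $L^2$, $\|Hw_n\|\to0$ and $\|Hw_n\|\,\|Yw_n\|\to0$.
\end{lemma}

\begin{proof}
Let $j_\epsilon$ be a standard mollifier supported in $[-\epsilon,\epsilon]$. On $\{r>\epsilon\}$ put
\[
f_\epsilon(x)=\int j_\epsilon(b)f(Y_bx)\,db .
\]
Locally $Y_bH_t=H_{e^bt}Y_b$, so $Hf_\epsilon=0$. The flow of $Y$ is strongly continuous on $L^2$, so on $\{r>\epsilon\}$ we have $\|f_\epsilon-f\|\to0$ and $\|Yf_\epsilon\|=o(1/\epsilon)$.

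For $0<\kappa\leq1$ define
\[
d(x)=\inf_t\big(r(H_tx)+\kappa|t|\big),
\]
where $t$ runs over the lifetime of $x$. Then $d\leq r$, and $d$ is $\kappa$-Lipschitz along $H$. For small $b$, an orbit segment starting at $x$ can be moved by $Y_b$ as long as $r\geq2|b|$ on it. Stopping the segment if $r$ reaches $2|b|$ gives $d(Y_bx)\leq e^{|b|}d(x)+3|b|$. Hence $d$ is $C$-Lipschitz along $Y$. If $d(x)<s$ then $r(H_{js}x)<2s$ for some integer $|j|\leq1/\kappa$, so
\begin{equation}
m\{d<s\}\leq Cs^2/\kappa .
\label{eq:vol}
\end{equation}

Fix $M\geq3$ and take $\kappa=M^3\epsilon^2$. Let $\chi$ be $0$ where $d\leq2\epsilon$, $1$ where $d\geq2M\epsilon$, and $\log(d/2\epsilon)/\log M$ in between. By \eqref{eq:vol},
\[
m\{\chi\neq1\}\leq\frac CM,\qquad\|H\chi\|^2\leq\frac{C\kappa}{\log M},\qquad\|Y\chi\|^2\leq\frac{C}{\kappa\log M}.
\]
The function $w=\chi f_\epsilon$ is supported in $\{r\geq2\epsilon\}$. As $\epsilon\to0$ it satisfies
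\[
\|w-f\|^2\leq\frac CM+o(1),\qquad\|Hw\|=O(\epsilon),\qquad\|Hw\|\,\|Yw\|\leq\frac{C}{\log M}+o(1).
\]
A diagonal sequence with $M\to\infty$ proves the lemma.
\end{proof}

\subsection{Invariant Functions}

For $\varphi\in C_c^\infty(\Oc)$ we have $|\langle w_n,Y\varphi\rangle|\leq\|Yw_n\|_\delta\|(1-\delta D)\varphi\|$. Let $n\to\infty$ in \eqref{eq:comm}, and then let $\delta\to0$. This gives $|\langle f,Y\varphi\rangle|\leq C\|\varphi\|$, so $Yf\in L^2$. As $f$ takes only the values $0$ and $1$, it follows that $Yf=0$. In each foliation chart $f$ is therefore almost everywhere a function of the transverse coordinate.

We finish with Hopf's argument. For each $t$ and almost every $(x,a)$ we have $f(x)=f(Y_tx)$ and $f(T_ax)=f(T_{a_t}Y_tx)$. Changing variables and using \eqref{eq:contract},
\begin{equation}
\int_{|a|\leq\bar a}\|f\circ T_a-f\|_{L^1}\,da\leq2e^t\int_{|a|\leq2e^{-t}\bar a}\|f\circ T_a-f\|_{L^1}\,da .
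\end{equation}
The right-hand side tends to zero as $t\to\infty$. Hence $Tf=0$ and $f$ is constant, which proves Theorem~\ref{thm:erg}.

\section{Local Structure}

\subsection{Rectangles and Boxes}

We call the orbits of $Y$ \emph{verticals}. A \emph{rectangle} is a map $(b,v)\mapsto H_{e^bv}Y_by$ into $\Oc$, restricted to a product of intervals. It is an immersion into a leaf, with $\eta=db$ and $\zeta=e^bdv$. We call $b$ the \emph{height}, and always take its range to be a short interval near $0$.

Moving a rectangle by $T_a$, with $|a|$ small, gives an immersed \emph{box} with coordinates $(b,v,a)$. Since $T$ is tangent to $\Sigma$, the whole box lies in $\Oc$. Vortex lines are given by $\theta=\eta=0$, so by \eqref{eq:exp} they satisfy $db/dv=-ae^b(1+O(a))$ and $da=O(a)\,db$. Thus $a$ is nearly constant in ratio along a line. A line passing through a point with third coordinate $a\geq0$ has
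\begin{equation}
a/2\leq-db/dv\leq2a
\label{eq:slope}
\end{equation}
for as long as it stays in the box, however long the box is. For $a\leq0$ the inequalities are reversed.

\subsection{Separatrices}

Let $\tau^+(y)$ and $\tau^-(y)$ be the forward and backward lifetimes of $y\in\Oc$ under $H$. They are lower semicontinuous. We call $y$ a \emph{forward cut} if $\tau^+(y)<\infty$, and a \emph{backward cut} if $\tau^-(y)<\infty$. Along a vertical we also write $v^\pm=e^{-b}\tau^\pm$.

\begin{lemma}\label{lem:cuts}
A compact vertical arc contains only finitely many points with $\tau^+$ or $\tau^-$ below a given bound. On almost every vertical the forward cuts are dense, and so are the backward cuts.
\end{lemma}

\begin{proof}
On the universal cover of the leaf, $\eta$ has a primitive. It is injective on the arc and constant on vortex lines. By Lemma~\ref{lem:sing}(c,d), the lines in question end at zeros within a bounded distance of the arc. There are finitely many such zeros, which proves the first statement.

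Consider the set of $y$ such that $Y_by$ is defined and is not a forward cut for all $0\leq b\leq1/n$. It is mapped into itself by $H_t$ for $t\geq0$. It misses an open set of points just below an incoming separatrix surface. By Theorem~\ref{thm:erg} it has measure zero. Fubini's theorem gives the second statement for forward cuts, and backward cuts are symmetric.
\end{proof}

Let $y$ be a forward cut on a smooth disc transverse to $\omega$. Carrying the separatrix surface back along the line of $y$ produces a smooth arc of forward cuts through $y$ in the disc, which we call a \emph{cut arc}. The endpoints of its lines run along a null circle. We orient null circles and cut arcs by $\theta>0$. The tangent $\dot y$ of a cut arc satisfies
\begin{equation}
\eta(\dot y)=\tau^+\theta(\dot y),\qquad\dot\tau^++\zeta(\dot y)=\big(\tfrac12(\tau^+)^2+O(\tau^+)\big)\theta(\dot y).
\label{eq:cut}
\end{equation}

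To see this, regard the separatrices as a smooth family of compact arcs, with variation field $W$. By \eqref{eq:frame}, $\theta(W)$ is constant along a line and $\eta(W)$ decreases at the rate $\theta(W)$. At the endpoint $W$ is tangent to $\Sigma$, so $\eta(W)=\zeta(W)=0$ there. Hence $\eta(W)=(\tau^+-t)\theta(W)$ at time $t$, which gives the first formula. For the second, differentiate $\tau^+=\int\zeta$ and use $d\zeta(W,H)=\eta(W)+\beta\theta(W)$.

Backward cut arcs are defined in the same way, and satisfy $\eta(\dot y)=-\tau^-\theta(\dot y)$.

\subsection{Staircases}

A cut arc may be very short, because its lines soon run into another zero. At that point we can continue along a new cut arc. A \emph{staircase} is a continuous path which is a well-ordered, possibly infinite, concatenation of positively oriented cut arcs. By transfinite induction, a continuous function that is non-decreasing on each arc is non-decreasing on the staircase.

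\begin{lemma}\label{lem:stair}
Let $\{0\leq b\leq s,\ 0\leq v\leq\ell\}$ be a rectangle with $s$ and $s/\ell$ small. Let $p$ be a forward cut on the side $v=0$ of its box, with $a(p)\geq0$, whose line stays in the box up to $v=\ell$. Then a staircase of forward cut arcs runs in the side $v=0$ from $p$ to height $s$. Along it $b$ increases, and
\begin{equation}
0\leq a\leq2b/\ell,\qquad1+\tau^+\leq C(1+\tau^+(p)).
\end{equation}
\end{lemma}

\begin{proof}
On either of the sides $v=0$ and $v=\ell$, \eqref{eq:exp} gives
\[
\theta=da+O(a)\,db,\qquad\eta=(1+O(a^2))\,db,\qquad\zeta=O(a)\,db .
\]
Follow a short cut arc from $p$. The rectangle is compact in $\Oc$ and can be slightly enlarged, so the lines of this arc trace a cut arc on the far side as well. By \eqref{eq:cut} the height increases on both sides. Since $\theta>0$ along the arc, $a$ stays non-negative. The height is monotone along each line, so the lines continue to cross the original box until the near height reaches $s$. Then \eqref{eq:slope} gives $b\geq a\ell/2$ on the near side. Also, by \eqref{eq:cut},
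\begin{equation}
d\log(1+\tau^+)\leq C(\theta+\eta)\leq C\,d(a+2b).
\label{eq:growth}
\end{equation}

We repeat this step transfinitely. Both $b$ and $a+2b$ increase, so at a limit stage the path converges. The line of the limit point crosses the box, by compactness. The integrated form of \eqref{eq:growth} holds there by lower semicontinuity, so the limit point is again a forward cut. As $b$ increases strictly at each step, we reach $b=s$ after countably many steps.
\end{proof}

The same proof applies to a rectangle $\{0\leq b\leq s,\ -\ell\leq v\leq0\}$ and backward cuts. In that case the staircase descends to height $0$, with $0\leq a\leq2(s-b)/\ell$ and the corresponding bound on $\tau^-$.

\section{Global Structure}

We now prove Theorem~\ref{thm:rigid}, marking objects on $\Omega'$ with a prime. The homeomorphism $h$ maps boundary to boundary and zeros to zeros. It therefore maps $\Sigma$ to $\Sigma'$ and separatrix surfaces to separatrix surfaces. After replacing $(\theta',T')$ by $(-\theta',-T')$ if necessary, $h$ takes the direction of $H$ to that of $H'$. It then takes forward cut arcs to forward cut arcs, and backward ones to backward ones.

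Divide a separatrix into short pieces. Lemma~\ref{lem:sing}(d) and the uniform continuity of $h$ give
\begin{equation}
\tau'^\pm(h(y))\leq C(1+\tau^\pm(y)).
\label{eq:life}
\end{equation}

In a small flow box in $\Oc$ the vortex lines have coordinates $(z,u)$ with
\begin{equation}
\theta=e^{-u}dz,\qquad\eta=du-\sigma\,dz,
\label{eq:coord}
\end{equation}
where $\sigma$ is a smooth function on the flow box. The leaves are the level sets of $z$, and $Yu=1$. In such coordinates on both sides, $h$ induces a homeomorphism
\[
(z,u)\mapsto(Z(z,u),V(z,u)).
\]
Let $\varepsilon_0=\pm1$ be its sign with respect to the orientations $d\theta$ and $d\theta'$. This sign is the same throughout $\Oc$.

\subsection{Orientation of the Null Circles}

Give a null circle the sign $\varepsilon=1$ if $h$ preserves its orientation, and $\varepsilon=-1$ otherwise.

\begin{lemma}\label{lem:sign}
All null circles have the same sign, and $\varepsilon_0=1$.
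\end{lemma}

\begin{proof}
A boundary component is a torus on which $\theta$ is closed and nowhere zero. Its null circles are disjoint and have positive $\theta$-period, so they are homologous. The same holds in $\Omega'$. Hence $\varepsilon$ depends only on the component of $\Sigma$.

Suppose that a vortex line in $\Oc$ joins components with signs $\varepsilon_1$ and $\varepsilon_2$. On a transverse disc its backward cut arc has $\eta/\theta<0$ and its forward cut arc has $\eta/\theta>0$. In this order they cross positively with respect to $d\theta=\theta\wedge\eta$. The same is true in $\Omega'$, and the sign of a crossing is topological. Therefore
\begin{equation}
\varepsilon_1\varepsilon_2=\varepsilon_0 .
\label{eq:sign}
\end{equation}

Now take a short vertical arc on which forward cuts are dense. Call two forward cuts $y_1,y_2$ on it \emph{adjacent} if $v^+\geq\max(v^+(y_1),v^+(y_2))$ between them. We claim that the components of $\Sigma$ on which their lines end are joined by a vortex line.

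Let $s$ be their difference in height and let $\ell=|v^+(y_1)-v^+(y_2)|$. By Lemma~\ref{lem:sing}(e), $\ell\geq c$. The open rectangle between the two heights and the two values of $v^+$ lies in $\Oc$. The Lipschitz function $r$ tends to zero at two of its opposite corners. Choose points $x_n,x_n'$ of the rectangle tending to these corners. By \eqref{eq:slope} and the intermediate value theorem, the line through $T_ax_n$ meets the $T$-orbit of $x'_n$ within the box for some $a$ with $|a|$ comparable to $s/\ell$. The slopes of these lines are bounded above and away from zero, uniformly in $n$. A subsequence therefore converges to a line in the open box which tends to the two corners. This proves the claim.

If $y_1,y_2$ are adjacent, let $y_3$ be a cut strictly between them with least $v^+$. It is adjacent to both. Applying \eqref{eq:sign} to the three pairs gives $\varepsilon_0=1$, so adjacent cuts have the same sign. Any two forward cuts on the arc are joined by a finite chain of adjacent ones, namely the intervening cuts whose $v^+$ does not exceed the larger of their two values.

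For almost every $y$, then, all forward cuts on the vertical through $y$ have the same sign. This sign is a measurable function of $y$. It is invariant under $H$, because a short enough vertical arc through $y$ is carried along by the flow. By Theorem~\ref{thm:erg} it is constant. Every component of $\Sigma$ has an incoming separatrix surface, which is crossed by an open set of verticals, and the lemma follows.
\end{proof}

\subsection{The Foliation}

We show that $Z$ does not depend on $u$. By Lemma~\ref{lem:sign}, $\varepsilon Z$ increases along every cut arc, and so along every staircase.

Fix a point $y$ of the flow box and a large number $\ell$. By Lemma~\ref{lem:cuts}, for all small $s$ and all $0<\delta<s/3$ the rectangle $\{\delta\leq b\leq s,\ 0\leq v\leq\ell\}$ based at $y$ is defined. Forward cuts are dense, so there is one on the near side of its box with $2\delta<b<3\delta$ and $0<a<\delta/2\ell$. Its line crosses the box, by \eqref{eq:slope}. Apply Lemma~\ref{lem:stair} and let $\delta\to0$. We obtain a point $\tilde y$ with $b=s$, $0\leq a\leq2s/\ell$ and $\varepsilon Z(\tilde y)\geq\varepsilon Z(y)$. In the coordinates \eqref{eq:coord},
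\begin{equation}
s/2\leq u(\tilde y)-u(y)\leq2s,\qquad|z(\tilde y)-z(y)|\leq C\,\big(u(\tilde y)-u(y)\big)/\ell,
\label{eq:step}
\end{equation}
with $C$ independent of $y$, $s$ and $\ell$.

Take a segment $\{z=z_0,\ u_0\leq u\leq u_1\}$ inside the flow box, and consider the compact set
\[
\{u_0\leq u\leq u_1,\quad|z-z_0|\leq C(u-u_0)/\ell,\quad\varepsilon Z(z,u)\geq\varepsilon Z(z_0,u_0)\}.
\]
By \eqref{eq:step} the maximum of $u$ on it is $u_1$. Letting $\ell\to\infty$ gives $\varepsilon Z(z_0,u_1)\geq\varepsilon Z(z_0,u_0)$.

Replacing $(\theta,T)$ by $(-\theta,-T)$ leaves $u$ unchanged and reverses the orientation of every cut arc. The same argument then gives the opposite inequality. Hence $Z=Z(z)$ is a monotone function of $z$ alone, and $h$ maps $\F$ to $\F'$.

\subsection{The Flux}

We next compare the stretching of $h$ along the leaves with its stretching across them.

\begin{lemma}\label{lem:lip}
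For almost every $z$, the function $V(z,\cdot)$ is Lipschitz with constant at most $C\,|dZ/dz|$.
\end{lemma}

\begin{proof}
Take $z$ at which $Z$ is differentiable, and such that both kinds of cut are dense on a vertical $\Gamma$ with this value of $z$. Let $y$ be an interior point of $\Gamma$ which is not a cut of either kind.

We claim that $y$ is interior to arbitrarily short intervals $I\subset\Gamma$ of the following type. One endpoint is a forward cut $y_1$, the other is a backward cut $y_2$, and
\begin{equation}
v^+\geq v^+(y_1),\qquad v^-\geq v^-(y_2)\qquad\text{in the interior of }I.
\label{eq:empty}
\end{equation}
Take short closed arcs $\Gamma_1,\Gamma_2$ on the two sides of $y$, labelled so that $\min_{\Gamma_1}v^+\leq\min_{\Gamma_2}v^+$. Let $p$ and $q$ minimise $v^+$ and $v^-$ respectively on $\Gamma_2$. The points of $\Gamma_1$ with $v^+\leq v^+(p)$ or $v^-\leq v^-(q)$ form a finite non-empty set. Let $n$ be the one nearest to $y$. If $v^+(n)\leq v^+(p)$ take $(y_1,y_2)=(n,q)$, and otherwise take $(y_1,y_2)=(p,n)$. This proves the claim.

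Let $s$ be the height of $I$, and put $v_1=v^+(y_1)$, $v_2=v^-(y_2)$ and $\ell=\max(v_1,v_2)$. Both $v_i$ are at least $c$, since the flow box is relatively compact in $\Oc$. Using the symmetry $(\theta,T)\mapsto(-\theta,-T)$ we may suppose that $y_1$ is at height $0$ and $y_2$ at height $s$. By \eqref{eq:empty} the rectangles
\[
\{0\leq b\leq s-\delta,\ 0\leq v\leq v_1/2\},\qquad\{\delta\leq b\leq s,\ -v_2/2\leq v\leq0\}
\]
are defined for every small $\delta>0$.

Apply Lemma~\ref{lem:stair}, prolonging the staircases as $\delta\to0$. We obtain a forward staircase rising from $y_1$ to height $s$, and a backward staircase descending from $y_2$ to height $0$. Both lie in the side $v=0$. Both are graphs over the leaf coordinate, starting at the value $z$ and proceeding in the same direction. They therefore meet. At a meeting point $0<a\leq4s/\ell$, so its leaf coordinate $z_*$ satisfies $0<|z_*-z|\leq Cs/\ell$.

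The lifetimes along the two staircases are at most $C\ell$, and by \eqref{eq:life} the same holds for their images. By \eqref{eq:cut} and \eqref{eq:coord} in $\Omega'$, the image arcs have slope $|du'/dz'|\leq C\ell$. Passing from $y_1$ to $y_2$ through the meeting point gives
\begin{equation}
|V(y_2)-V(y_1)|\leq C\ell\,|Z(z_*)-Z(z)|\leq C\big(|dZ/dz|+o(1)\big)s
\label{eq:key}
\end{equation}
as $s\to0$.

The function $V(z,\cdot)$ is continuous and monotone, so its Stieltjes measure gives no mass to the countable set of cuts. A compact set of other points, contained in an open interval $J$, is covered by finitely many short intervals $I\subset J$ satisfying \eqref{eq:key}. We may discard intervals until no point lies in more than two. Summing \eqref{eq:key} shows that the Stieltjes measure of $J$ is at most $C\,|dZ/dz|\,|J|$.
\end{proof}

For fixed $u_0<u_1$ the quantity $|V(z,u_1)-V(z,u_0)|$ is locally bounded below. Lemma~\ref{lem:lip} therefore gives $|dZ/dz|\geq c$ almost everywhere, and since $Z$ is monotone, $Z^{-1}$ is locally Lipschitz. Applying this to $h^{-1}$ shows that $Z$ is locally Lipschitz too.

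Put $p=e^{-u}$ and $P=e^{-V}$, so that $d\theta=dp\wedge dz$. By Fubini's theorem, the pull-back of the flux measure $|d\theta'|$ has density $(dZ/dz)\,\partial_pP$ with respect to $|d\theta|$. The sign is correct because $\varepsilon_0=1$. This density does not depend on the coordinates and is constant along vortex lines. By Theorem~\ref{thm:erg} it is a constant $\lambda>0$. Thus, for almost every $z$,
\[
\frac{dZ}{dz}\,\big(P(z,p_1)-P(z,p_0)\big)=\lambda(p_1-p_0).
\]
As $P$ is continuous, $Z$ is $C^1$ with non-zero derivative, and
\[
h^*\theta'=P\,dZ=\lambda\theta+k(z)\,dz
\]
for a continuous function $k$.

The difference $h^*\theta'-\lambda\theta$ has the form $\psi\theta$, with $\psi$ continuous on all of $\Oc$. Locally $\psi=k(z)e^u$, so $\psi\circ Y_t=e^t\psi$. Since $Y$ preserves the finite measure $m$, Poincar\'e recurrence forces $\psi=0$. Hence $h^*\theta'=\lambda\theta$.

\subsection{Smoothness and the Value of $\G$}

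A cut arc is a smooth graph $u=\gamma(z)$, and its image is a smooth graph $u'=\tilde\gamma(z')$. Along it the identity $h^*\theta'=\lambda\theta$ reads
\[
dZ/dz=\lambda\,e^{\tilde\gamma(Z)-\gamma(z)}.
\]
So $Z$ is smooth near every cut.

Let $K$ be the set of points of $\Oc$ near which $Z$ is not smooth. It is closed in $\Oc$ and is a union of leaves of $\F|_{\Oc}$. Suppose $x_0\in K$. Each $x$ near $x_0$ has $T_ax\in K$ for some small $a$. For almost every such $x$ the $Y$-orbit is complete and recurrent. We have $T_{a_t}Y_tx\in K$ with $a_t\to0$ by \eqref{eq:contract}, so $x\in K$. Then $K$ contains a neighbourhood of $x_0$, contradicting the density of cuts. Hence $Z$ is smooth everywhere, and so is $P=\lambda p/(dZ/dz)$.

It remains to compare the invariants. Let $S$ be a small compact transverse disc, and let $\hat h:S\to S'$ be the diffeomorphism onto a transverse disc induced by $h$. Differentiating $\hat h^*\theta'=\lambda\theta$ gives $\hat h^*\eta'=\eta+\phi\theta$ with $\phi$ smooth on $S$. Let $\Pi$ be the first-return map of $H$ to $S$ and let $t$ be the return time. By \eqref{eq:frame}, $\Pi^*\theta=\theta$ and $\Pi^*\eta=\eta-t\theta$. Pulling back $\eta'$ by $\hat h\circ\Pi=\Pi'\circ\hat h$ gives, almost everywhere,
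\begin{equation}
\lambda\,t'\circ\hat h=t+\phi-\phi\circ\Pi .
\end{equation}
Both flows are ergodic, so Kac's formula yields
\begin{equation}
|\G(\omega')|=\int_{S'}t'\,|d\theta'|=\int_S\lambda\,(t'\circ\hat h)\,|d\theta|=\int_St\,|d\theta|=|\G(\omega)| .
\end{equation}
Finally, $h$ preserves the direction of $H$ and has $\varepsilon_0=1$. It therefore carries the orientation $\theta\wedge\eta\wedge\zeta$ to $\theta'\wedge\eta'\wedge\zeta'$. Since $\G=-\int\theta\wedge\eta\wedge\zeta$, the signs of the two invariants agree exactly when $h$ preserves the given orientations. This completes the proof of Theorem~\ref{thm:rigid}.

\section{Examples}

The basic examples come from Thurston's construction~\cite{thurston}. Take a closed oriented hyperbolic surface $B$ with cone points. The unit tangent bundle of its smooth part carries the canonical forms $e_1,e_2$ and the connection form $e_0$, with
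\[
de_1=e_0\wedge e_2,\qquad de_2=-e_0\wedge e_1,\qquad de_0=e_1\wedge e_2 .
\]
Put $\theta=e_0+e_2$ and let $T$ generate the rotation of the fibres. Then $d\theta=\theta\wedge\eta$ with $\eta=-e_1$, and $\eta\wedge d\eta=-e_0\wedge e_1\wedge e_2$. Near a cone point use polar coordinates $(\rho,\varphi)$, and let $\chi$ be the angle from the radial direction. Then
\[
e_1+ie_2=e^{-i\chi}(d\rho+i\sinh\rho\,d\varphi),\qquad e_0=d\chi+\cosh\rho\,d\varphi .
\]
These forms extend smoothly to the compact manifold $\Omega$ obtained by adding the tori $\rho=0$. On these tori $\theta$ is closed and $T$ is tangent, and near them $|g|$ is comparable to $\sinh\rho$. For any volume form the resulting vorticity field has definite wring, with
\begin{equation}
|\G|=2\pi\operatorname{Area}(B).
\end{equation}

If $B$ is the double of a triangle, then $\Omega$ is a disc with two holes times a circle, which is a solid of revolution in $\mathbb{R}^3$. The area of $B$ takes every value in $(0,2\pi)$. Passing to finite covers along the circle and reflecting, we obtain every non-zero value of $\G$ in this one Euclidean domain. By Theorems~\ref{thm:rigid} and~\ref{thm:erg}, all these fields are ergodic, and those with different $|\G|$ have non-homeomorphic patterns of vortex lines. Examples on closed manifolds arise as double covers of the unit tangent bundle of a smooth hyperbolic surface, branched over fibres. The branch locus is then the link $L$.

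The theorems are not confined to locally homogeneous fields. Suppose $L$ is empty, and let $\tilde\theta$ be an integrable form which is $C^\infty$-close to $\theta$ and closed on $\partial\Omega$. With $\tilde T=T/\tilde\theta(T)$ its density vanishes on $\partial\Omega$ and is $C^1$-close to $g$, so \eqref{eq:def} persists.

In the triangle example the holonomy is generated by elliptic elements with $A_1A_2A_3=1$. Choose the angles so that $A_1$ and $A_3$ have Diophantine rotation numbers. Conjugate $A_2$ by any circle diffeomorphism near the identity, and adjust its angle so that $(A_1A_2)^{-1}$ keeps its rotation number. A diffeomorphism $C^\infty$-close to a Diophantine rotation, with the same rotation number, is conjugate to it by a smooth diffeomorphism close to the identity~\cite{herman}. The perturbed foliation therefore has a defining form $\tilde\theta$ as above. A projective structure invariant under $A_1$ is analytic, so if the new $A_2$ is not analytic the foliation has no transverse projective structure. The field is still ergodic and rigid.

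\section{Appendix I}

We prove Lemma~\ref{lem:sing}. The form $\eta=\iota_Td\theta$ pulls back to zero on $\partial\Omega$, and vanishes at the points of $L$. As $T$ is tangent to $\Sigma$, the same is true of every $\Lie_T^k\theta$ with $k\geq1$.

Near a boundary point take coordinates $(\rho,\varphi,a)$ with $T=\partial_a$ and $\partial\Omega=\{\rho=0\}$. Each of $\eta,\zeta,\xi$ is a smooth combination of $d\rho$ and $\rho\,d\varphi$. By \eqref{eq:def} the matrix expressing $(\eta,\zeta)$ in terms of these two forms is invertible up to the boundary. So $\alpha$ and $\beta$ are smooth there. If $r$ is a boundary defining function, then on $\F$ the form $dr$ is also a smooth combination of $d\rho$ and $\rho\,d\varphi$. Hence $Yr$ and $Hr$ are bounded. The density of $m$ is $O(\rho)$.

Near a point of $L$ take coordinates $(x,a)$, with $x\in\mathbb{R}^2$, $T=\partial_a$ and $L=\{x=0\}$. The forms $\eta,\zeta,\xi$ and their $a$-derivatives are $O(|x|)\,dx$, and $|\eta\wedge\zeta|\geq c|x|^2$. Cramer's rule gives (a), and shows that $|Y|,|H|\leq C/|x|$. Here we take $r=\operatorname{dist}(\cdot,L)^2$, and the density of $m$ is $O(|x|^2)$. Patching these choices of $r$ and multiplying by a small constant gives (b).

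The foliation is transverse to $\Sigma$, so a thin neighbourhood $N$ of $\Sigma$ retracts onto it along the leaves. By \eqref{eq:str}, $\eta$ is closed on leaves. Integrating from $\Sigma$ gives a smooth function $\hat u$ on $N$, zero on $\Sigma$, with $\eta=d\hat u$ on leaves. In the same way $e^{-\hat u}\zeta=d\hat v$ on leaves, with $\hat v$ zero on $\Sigma$. The vortex lines in $N$ follow the leafwise level curves of $\hat u$, and the zeros of $\omega$ are its leafwise critical points. A path as in (e) stays in $N$ by (b), which proves (e).

Near $L$ we have $|\eta|\geq c|x|$, so the critical points are non-degenerate. They are saddles, because $\hat v$ is strictly monotone along vortex lines and so excludes closed level curves.

Near $\partial\Omega$ write $\hat u=\rho A$ and $\hat v=\rho B$. On a leaf,
\[
\eta\wedge\zeta=\rho\,\big(AB_\varphi-BA_\varphi+O(\rho)\big)\,d\rho\wedge d\varphi .
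\]
By \eqref{eq:def}, the vector $(A,B)$ turns at a rate bounded below along each boundary leaf. The zeros of $A$ on such a leaf are therefore simple and occur at bounded intervals, with $B$ alternating in sign. They are the critical points of $\hat u$. Each is a non-degenerate saddle with one separatrix in the interior, and these separatrices are alternately incoming and outgoing.

In both cases the zeros form circles transverse to $\F$. By the Morse lemma with parameters, $\{\hat u=0\}\setminus\Sigma$ is the union of finitely many smooth separatrix surfaces. They are transverse to $Y$, since $Y\hat u=1$. An orbit with finite lifetime has $r\to0$, and hence $\hat u=0$ on its final part. Conversely, a separatrix takes the finite time $\int\zeta$ to reach its zero. This proves (c).

An arc of vortex line in $N\setminus\Sigma$ cannot cross a separatrix. It is thus a level arc in a bounded piece of leaf of the form just described, and has bounded length. Passing from a thinner neighbourhood of $\Sigma$ to the outside of $N$ takes an $H$-time bounded below, by (b). Outside the thinner neighbourhood, length and $H$-time are comparable. This proves the first part of (d). An arc of small diameter lies in $N$ or in a flow box. It therefore has bounded length, and so bounded $\int\zeta$, which proves the second part.

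\section{Appendix II}

We prove Lemma~\ref{lem:comm}. Mollifying in foliation charts, we may assume that $w$ is real and belongs to $C_c^\infty(\Oc)$. Write $t=\delta s$ and $q(s)=\max(1-|s|,0)^2$. Define the truncated Hilbert transform
\begin{equation}
Aw=\mathrm{p.v.}\int\frac{q(s)}{t}\;w\circ T_t\;ds .
\end{equation}
An operator $G\mapsto\int k(\cdot,s)\,G\circ T_{\delta s}\,ds$, with kernel supported in $|s|\leq1$, has norm at most $C\sup|k|$. We have $e^{tD}G=J_t^{1/2}\,G\circ T_t$ with $J_t=1+O(t)$, and $\mathrm{p.v.}\,q(s)/s$ has bounded Fourier transform. Hence $\|A\|\leq C/\delta$.

The fields $Y$ and $H$ are skew-symmetric on $C_c^\infty(\Oc)$, and $[Y,H]=-H$. Therefore
\begin{equation}
\langle Yw,HAw\rangle=\langle Hw,YAw\rangle-\langle Hw,Aw\rangle .
\label{eq:id}
\end{equation}
For any vector field $X$,
\[
X(w\circ T_t)=(T_t^*\zeta)(X)\,(Hw)\circ T_t+(T_t^*\eta)(X)\,(Yw)\circ T_t+(T_t^*\theta)(X)\,\partial_t(w\circ T_t).
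\]
Take $X=Y$, use \eqref{eq:exp}, and integrate the last term by parts in $s$. This gives
\begin{equation}
\|YAw\|\leq C\delta^{-1}\big(\|Yw\|+\|Hw\|+\|w\|\big).
\label{eq:YA}
\end{equation}
Taking $X=H$ gives
\begin{equation}
HAw=A_1Hw+(Q_0+Q_1)Yw+Ew,\qquad\|A_1\|\leq C/\delta .
\label{eq:HA}
\end{equation}
Here $Q_0=\int q(s)e^{\delta sD}ds$, while $Q_1$ and $E$ have the kernels
\[
\delta\,sq(s)\,\gamma_1(x,\delta s)\qquad\text{and}\qquad-\partial_s\big(sq(s)\,\gamma_2(x,\delta s)\big),
\]
where
\[
\gamma_1=t^{-1}\big(t^{-1}(T_t^*\eta)(H)-J_t^{1/2}\big),\qquad\gamma_2=t^{-2}(T_t^*\theta)(H).
\]
By \eqref{eq:exp}, the $\gamma_i$ are bounded together with their derivatives in $t$ and along $T$.

The Fourier transform of $q$ is $4(\nu-\sin\nu)/\nu^3\geq c/(1+\nu^2)$. By the spectral theorem,
\begin{equation}
\langle G,Q_0G\rangle\geq c\|G\|_\delta^2 .
\end{equation}
Composing a kernel operator with $\delta D$, on either side, costs one integration by parts in $s$. The function $sq(s)$ is compactly supported and has a Lipschitz derivative, so two such integrations are available. Hence
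\[
\|(1-\delta D)Q_1(1+\delta D)\|\leq C\delta,\qquad\|(1-\delta D)E\|\leq C .
\]
It follows that $|\langle G,Q_1G\rangle|\leq C\delta\|G\|_\delta^2$ and $|\langle G,Ew\rangle|\leq C\|G\|_\delta\|w\|$. Put $G=Yw$ and substitute \eqref{eq:YA} and \eqref{eq:HA} into \eqref{eq:id}. We obtain
\begin{equation}
(c-C\delta)\|Yw\|_\delta^2\leq C\|Yw\|_\delta\|w\|+C\delta^{-1}\|Hw\|\big(\|Yw\|+\|Hw\|+\|w\|\big),
\end{equation}
which implies \eqref{eq:comm} for small $\delta$.

\end{document}
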